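\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\begin{center}
{\Large\bf Non-solvability of the seed bank, the two-island and other non-reversible Wright-Fisher diffusions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We prove that the stationary densities of the \emph{seed bank diffusion} and of the \emph{two-island diffusion} have no closed form, whatever the parameters. They satisfy no algebraic differential equation apart from the forward equation and its consequences. They cannot be obtained by solving finitely many ordinary differential equations, even if arbitrary analytic functions of one variable are admitted. For almost all parameters, the Laplace transform cannot be obtained in this way either. For Wright-Fisher diffusions with any number of types and islands, with mutation, migration, recombination and selection, we show that Wright's classical formula is the only closed form that occurs. The main tools are a complete boundary expansion of the density and the differential Galois theory of Bessel's equation.
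\end{abstract}

\section{Introduction}

The \emph{Wright-Fisher diffusion} owes much of its role in population genetics to the fact that its equilibrium can be written down. For two alleles, Wright \cite{W31} found a Beta density. For several alleles with parent-independent mutation he found a Dirichlet density, which selection multiplies by an exponential of the mean fitness \cite{W49}. The classical sampling formulas follow by integration.

No such formula is known for a subdivided population, not even for two alleles on two islands. One has recursions for the moments \cite{NG93,KZH08} and approximations, for instance for slow mutation and migration \cite{BG18}. Matters are similar in a single population if mutation depends on the parental type \cite{BG19,FJ23} or if two loci recombine \cite{JS10}. The \emph{seed bank diffusion} of \cite{BGKW16} is a more recent member of this list. Blath, Buzzoni, Gonz\'alez Casanova and Wilke Berenguer \cite{BBGW19} study it together with the two-island diffusion. They obtain a unique stationary distribution and a recursion for its moments, and they point out that an explicit description is missing in both models. See \cite{GW24} for later approximation results.

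We show that the missing formulas do not exist, for a very wide notion of formula. The obstruction sits at the boundary. Near a face $\{x=0\}$ where one type is absent, the density behaves like $x^{\theta-1}$, where $\theta$ is the scaled rate at which that type is reintroduced. In Wright's cases $\theta$ is constant. Migration, dormancy, recombination and parent-dependent mutation all make $\theta$ vary along the face. Powers of $\log x$ then enter the expansion of the density, and the highest ones add up to a Bessel function whose order $\theta-1$ varies. The derivatives of a Bessel function with respect to its order are algebraically independent, and the density inherits this property.

The closest analytic result is due to Epstein and Mazzeo \cite{EM16}. They prove upper bounds with the weight $x^{\theta-1}$ in the elliptic case, and they derive the logarithmic expansion formally for a model operator. The closest result in spirit is that of Bousquet-M\'elou, Elvey Price, Franceschi, Hardouin and Raschel \cite{BEFHR}. They determine when the stationary Laplace transform of reflected Brownian motion in a wedge is differentially algebraic, starting from a functional equation which has no counterpart here. We know of no earlier result of this kind for Wright-Fisher diffusions.

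The models are defined in Section \ref{ssn:models} and the results are stated in Section \ref{ssn:results}. Section \ref{sec:boundary} contains the boundary expansion, and Section \ref{sec:independence} draws algebraic independence from it. Section \ref{sec:moments} treats the moments. In Section \ref{sec:formulas} we pass from the absence of differential equations to the absence of formulas, and Section \ref{sec:classification} completes the classification.

\subsection{The models}\label{ssn:models}

\begin{defn}[Seed bank and two-island diffusion]\label{defn:two}
Let $\alpha,c,c'>0$ and $\alpha',u_1,u_2,u_1',u_2'\ge0$, with $u_1+u_1'>0$ and $u_2+u_2'>0$. Consider the diffusion on $[0,1]^2$ with generator
\[
A=\frac{\alpha^2}{2}x(1-x)\pa_x^2+\frac{(\alpha')^2}{2}y(1-y)\pa_y^2+b_X\pa_x+b_Y\pa_y,
\]
where
\[
b_X=-u_1x+u_2(1-x)+c(y-x),\qquad b_Y=-u_1'y+u_2'(1-y)+c'(x-y).
\]
It is the \emph{seed bank diffusion} if $\alpha'=0$, and the \emph{two-island diffusion} if $\alpha'>0$.
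\end{defn}

The notation is that of \cite{BBGW19}, where it is shown that the stationary distribution is unique. The condition on the mutation rates says that each allele can arise by mutation. Without it, the population is monomorphic in equilibrium.

\begin{defn}[Multi-type Wright-Fisher diffusion]\label{defn:multi}
Take finitely many islands $i$ and a finite set $H$ of at least two types. Let $z_{ik}$ be the frequency of type $k$ on island $i$, so that the state space is a product of simplices. The generator is
\[
A=\sum_{i,k,l}\frac{\alpha_i^2}{2}z_{ik}(\delta_{kl}-z_{il})\pa_{ik}\pa_{il}+\sum_{i,k}b_{ik}\pa_{ik},
\]
where $\alpha_i>0$ and
\begin{align*}
b_{ik}={}&\sum_{l\ne k}\big(z_{il}u^i_{lk}-z_{ik}u^i_{kl}\big)+\sum_{j\ne i}c_{ij}(z_{jk}-z_{ik})+r_i(\bar z_{ik}-z_{ik})\\
&+z_{ik}\Big(\sum_l s^i_{kl}z_{il}-\sum_{l,l'}s^i_{ll'}z_{il}z_{il'}\Big).
\end{align*}
The mutation rates $u^i_{kl}\ge0$ are irreducible on each island, the migration rates $c_{ij}$ are non-negative, and the selection coefficients $s^i_{kl}=s^i_{lk}$ are real. In a one-locus model, $r_i=0$. In a two-locus model, $H=H_1\times H_2$ with $|H_1|,|H_2|\ge2$, the recombination rates are $r_i\ge 0$, and $\bar z_{i\cdot}$ is the product of the two marginals of $z_{i\cdot}$.
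\end{defn}

This is a Feller process on a compact space \cite{EM13}, so it has a stationary distribution. Coordinates are obtained by omitting one type on each island. In both models, $d$ is the dimension of the state space and $A^*$ is the formal adjoint of $A$.

\begin{lemma}\label{lemma:density}
In both models the stationary distribution $\mu$ is unique and does not charge the boundary. In the interior it has a smooth density $f$, and $A^*f=0$. For the seed bank diffusion, all derivatives of $f$ are real analytic in $x$ on $\{b_Y\neq0\}$. In all other cases $f$ is real analytic.
\end{lemma}

\begin{proof}
Let $x$ be the frequency of one type in one subpopulation, and let $\psi\in C_c^\infty([0,\infty))$ with $\psi'(0)=1$. As $\eps\downarrow0$, the function $A(\eps\psi(x/\eps))$ converges boundedly to $\mathbf 1_{\{x=0\}}Ax\ge0$. So $Ax=0$ almost everywhere on $\{x=0\}$, under any stationary distribution. In Definition \ref{defn:two} this confines the boundary mass to $(0,0)$ and $(1,1)$, and the condition on the mutation rates excludes these points. In Definition \ref{defn:multi} it shows that, almost surely, $z_{ik}=0$ and $u^i_{lk}>0$ imply $z_{il}=0$. By irreducibility the boundary has no mass.

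For the seed bank diffusion, smoothness follows from H\"ormander's theorem, because $\pa_xb_Y=c'\ne0$. On $\{b_Y\ne0\}$ the equation $A^*f=0$ is parabolic with time $\pm y$ and has analytic coefficients, so $f$ is analytic in $x$ \cite{F58}. The equation expresses all $y$-derivatives through $x$-derivatives. In the other cases $A^*$ is elliptic and $f$ is analytic. Two different stationary distributions would then yield two mutually singular ones, which is impossible for analytic densities on a connected set.
\end{proof}

\subsection{Closed forms and explicit functions}\label{ssn:results}

We must say what a formula is. Consider complex-valued real analytic functions on a connected open set $O\subset\R^d$, which we are free to shrink. Let $K_0$ be the field of complex rational functions. A \emph{differential field} is a field of quotients of analytic functions which contains $K_0$ and is closed under partial derivatives. We write $K\langle w\rangle$ for the differential field generated by $K$ and $w$. The function $w$ is \emph{differentially algebraic over $K$} if $K\langle w\rangle$ has finite transcendence degree over $K$. It then satisfies an algebraic ordinary differential equation in each variable. If no field is named, we mean $K=K_0$.

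\begin{defn}\label{defn:formula}
Consider a finite chain $K_0\subset K_1\subset\dots\subset K_r$ with $K_{j+1}=K_j\langle w_j\rangle$.
\begin{enumerate}
\item The elements of $K_r$ have a \emph{closed form} if each $w_j$ is either differentially algebraic over $K_j$, or equal to $\varphi(v)$ for a real-valued $v\in K_j$ and an arbitrary analytic function $\varphi$ of one variable.
\item Let $d=2$. The elements of $K_r$ are \emph{explicit} if each $w_j$ satisfies an equation
\[
Q(w_j,Zw_j,\dots,Z^nw_j)=0,
\]
where $Z$ is a non-zero vector field and $Q$ is a non-zero polynomial, both with coefficients in $K_j$.
\end{enumerate}
\end{defn}

\begin{rem}[Scope of the definition]
Closed forms include all finite expressions built from arithmetic operations and analytic functions of one real variable, such as $\exp$, $\log$, $\Gamma$, or functions invented for the purpose. They also include all \emph{D-finite} functions, that is, those which satisfy a linear ordinary differential equation with polynomial coefficients in each variable.

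For $d=2$, closed forms are explicit, since $\varphi(v)$ is constant along the level curves of $v$. The explicit class is wider, because the initial data in (ii) are unrestricted. It is closed under indefinite integration and under substitution of complex-valued arguments into holomorphic functions. It contains the Bessel function $J_{v}(w)$ for explicit $v$ and $w$, the function ${}_2F_1(a_1(y),a_2(y);a_3(y);w)$ for analytic $a_i$ and explicit $w$, and every analytic solution of a first order linear partial differential equation with explicit coefficients.
\end{rem}

\begin{thm}\label{thm:density}
Let $f$ be the stationary density of the seed bank or the two-island diffusion, with any parameters as in Definition \ref{defn:two}. Let $O$ be a non-empty open subset of $\{f>0\}$.
\begin{enumerate}
\item No non-zero polynomial in $x$, $y$ and the functions $\pa_y^kf$, $\pa_x\pa_y^kf$, $k\ge0$, vanishes identically on $O$.
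\item The function $f$ is not explicit on $O$.
\end{enumerate}
\end{thm}

The forward equation expresses every derivative of $f$ through those listed in (i). So (i) says that every algebraic differential equation satisfied by $f$ is a consequence of $A^*f=0$.

For branching diffusions with several types, the Laplace transform solves a first order equation and is therefore explicit. This way out is closed as well.

\begin{thm}\label{thm:laplace}
For the seed bank and the two-island diffusion, $\Phi(p,q)=\int e^{px+qy}\,\dd\mu$ is never D-finite. If $u_1,u_2,u_1',u_2',c,c'$ are algebraically independent over $\Q(\alpha^2,(\alpha')^2)$, then $\Phi$ is not explicit on any open set, and $\Phi(\cdot,0)$ satisfies no algebraic differential equation. For fixed $\alpha,\alpha'$, this covers Lebesgue-almost all parameters.
\end{thm}

In the multi-type model, let $q(\mathbf n)$ be the stationary probability that samples of sizes $n_i=\sum_kn_{ik}$ from the islands have type counts $\mathbf n=(n_{ik})$. These probabilities have the generating function
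\[
\Phi(\mathbf p)=\sum_{\mathbf n}\frac{q(\mathbf n)}{\prod_i n_i!}\,\mathbf p^{\mathbf n}=\int e^{\mathbf p\cdot z}\,\dd\mu(z).
\]

\begin{thm}[Classification]\label{thm:classification}
For the multi-type Wright-Fisher diffusion, the following are equivalent.
\begin{enumerate}
\item The density $f$ has a closed form on some non-empty open set.
\item The generating function $\Phi$ is D-finite.
\item The diffusion is reversible.
\item All $c_{ij}$ and $r_i$ vanish, and $u^i_{lk}=u^i_k$ does not depend on $l\ne k$.
\end{enumerate}
In this case $f$ is given by Wright's formula
\begin{equation}\label{eq:wright}
f(z)=C\prod_i\Big[\exp\Big(\alpha_i^{-2}\sum_{k,l}s^i_{kl}z_{ik}z_{il}\Big)\prod_k z_{ik}^{2u^i_k/\alpha_i^2-1}\Big].
\end{equation}
\end{thm}

\begin{rem}
Finite multiple sums of proper hypergeometric terms have D-finite generating functions \cite{WZ92}. So there is no sampling formula of this kind outside Wright's case. Reversibility criteria like the equivalence of (iii) and (iv) are known, see \cite{LSY99,H02,KZH08,FSVZ11}. The new assertion is that (i) and (ii) each imply (iv).

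Our results do not exclude infinite series or general definite integrals. We leave open whether the second statement of Theorem \ref{thm:laplace} holds for all parameters, and we do not treat models with several seed banks or with a multi-allelic seed bank.
\end{rem}

\section{Boundary expansion}\label{sec:boundary}

We work in a local setting that covers all our models. Let $d\ge2$, let $U\subset\R^{d-1}$ be open, and write $\pa_j=\pa/\pa y_j$. On $[0,\delta)\times U$ consider
\begin{equation}\label{eq:L}
L=x\pa_x^2+b\pa_x+x\sum_ja_j\pa_x\pa_j+S,\qquad S=\sum_{j,k}a_{jk}\pa_j\pa_k+\sum_jb_j\pa_j,
\end{equation}
with real coefficients that are smooth up to $x=0$. Assume that $\theta(y):=b(0,y)>0$, and that one of the following holds.
\begin{itemize}
\item[(E)] The matrix $(a_{jk}(0,y))$ is positive definite. We put $m=2$ and $\kappa(y)=-\sum_{j,k} a_{jk}(0,y)\,\pa_j\theta\,\pa_k\theta$.
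\item[(P)] We have $d=2$, $a_1=a_{11}=0$ and $b_1(0,y)\ne0$. We put $m=1$ and $\kappa(y)=b_1(0,y)\theta'(y)$.
\end{itemize}
In this setting, $f\ge0$ denotes a smooth integrable function on $(0,\delta)\times U$ such that
\begin{equation}\label{eq:weak}
\int fL\varphi\,\dd x\,\dd y=0\qquad\text{for all }\varphi\in C_c^\infty([0,\delta)\times U).
\end{equation}
Put $\ell=\log x$ and $D=x\pa_x$. Let $\cO^\rho$ be the class of functions all of whose $y$-derivatives are continuous and $O(x^{\rho'})$ as $x\downarrow 0$, for every $\rho'<\rho$ and locally uniformly in $y$.

\begin{prop}\label{prop:expansion}
Let $g=x^{1-\theta(y)}f$. There are polynomials $g_k(y,\ell)$ in $\ell$, of degree at most $mk$ and with smooth coefficients, such that for every $n$
\begin{equation}\label{eq:expansion}
g-\sum_{k<n}x^kg_k\in\cO^n\qquad\text{and}\qquad D\Big(g-\sum_{k<n}x^kg_k\Big)\in\cO^n .
\end{equation}
With $(\theta)_k=\theta(\theta+1)\cdots(\theta+k-1)$, the coefficient of $\ell^{mk}$ in $g_k$ is
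\begin{equation}\label{eq:top}
g_0(y)\,\frac{\kappa(y)^k}{k!\,(\theta(y))_k}.
\end{equation}
If $g_0=0$ on an open set $U'\subset U$, then $f$ vanishes near $\{0\}\times U'$.
\end{prop}

\begin{proof}
The statement is local. So we may assume that the coefficients have bounded derivatives, that $\inf\theta>\beta$ for some $\beta\in(0,1)$, and that $\sup\theta-\inf\theta<\gamma:=\beta/2$. Let $T$ be the formal adjoint of $S$, and put
\[
w=xf=x^\theta g,\qquad Jv(x)=\int_0^xv(t)\,\frac{\dd t}{t}.
\]

\textbf{Part 1: An integrated equation and a first bound.} In \eqref{eq:weak} take $\varphi=\chi(y)\int_x^\delta\psi(t)\,\dd t$, with $\chi\in C_c^\infty(U)$ and $\psi\in C_c^\infty((0,\delta))$. This gives
\[
\pa_x(xf)-bf+x\sum_j\pa_j(a_jf)+\int_0^xTf\,\dd t=0
\]
for every $x$, as distributions in $y$. After multiplication by $x$,
\begin{equation}\label{eq:P}
Pw:=(D-b)w+x\sum_j\pa_j(a_jw)+xJTw=0 .
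\end{equation}
Equivalently,
\begin{equation}\label{eq:R}
\pa_x(x^{-\theta}w)=x^{-\theta}Rw,\qquad Rw:=\frac{b-\theta}{x}\,w-\sum_j\pa_j(a_jw)-JTw .
\end{equation}
For $0<x<x_0<\delta$ we therefore have
\[
w(x)=(x/x_0)^\theta w(x_0)-\int_x^{x_0}(x/t)^\theta Rw(t)\,\dd t .
\]
Pair this with $\chi\ge0$. The $C^2$ norm of $y\mapsto\chi(y)(x/t)^{\theta(y)}$ is at most $C(x/t)^\beta$, and $f$ is integrable. Hence
\begin{equation}\label{eq:L1}
\|\chi w(x)\|_{L^1}\le Cx^\beta\Big(1+\int_0^{x_0}t^{-\beta}\big(t\|f(t)\|_{L^1}+1\big)\dd t\Big)\le C'x^\beta .
\end{equation}

\textbf{Part 2: Tangential regularity.} We show that $w\in\cO^\gamma$. Fix a point of $U$, call it $0$, and put $\theta_0=\theta(0)>2\gamma$. Let $T_0$ be the part of order $m$ of $T$, with its coefficients frozen at the origin, and let $P_0=D-\theta_0+xJT_0$. For functions on $(0,1)\times\R^{d-1}$ define
\begin{gather*}
\|v\|_s^2=\int_0^1\|v(x)\|_{H^s}^2\,x^{-2\gamma}\frac{\dd x}{x},\\
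N_s(v)=\|v\|_s+\|Dv\|_s+\|xv\|_{s+m-1}+\|xJv\|_{s+m}.
\end{gather*}
Hardy's inequality gives $\|Jv\|_s\le\gamma^{-1}\|v\|_s$. We claim that
\begin{equation}\label{eq:model}
N_s(v)\le C\|P_0v\|_s\qquad\text{if $N_s(v)<\infty$ and $v=0$ near $x=1$.}
\end{equation}

Take the Fourier transform in $y$ and fix a frequency $\eta$. Then $T_0$ becomes a number $-\tau$, where $\operatorname{Re}\tau\ge0$ and $|\tau|$ is comparable to $|\eta|^m$. Put $G=Jv$ and $h=Dv-\theta_0v-\tau xG$. Integration by parts in $L^2((0,1),x^{-2\gamma-1}\dd x)$ gives
\begin{align*}
-\langle h,G\rangle&=\|v\|^2+(\theta_0-2\gamma)\langle v,G\rangle+\tau\|\sqrt x\,G\|^2,\\
-\langle h,xG\rangle&=\|\sqrt x\,v\|^2+(\theta_0+1-2\gamma)\langle v,xG\rangle+\tau\|xG\|^2 .
\end{align*}
We have $\operatorname{Re}\langle v,G\rangle=\frac12|G(1)|^2+\gamma\|G\|^2\ge0$. So the first identity and Hardy's inequality yield $\|v\|\le\gamma^{-1}\|h\|$. Since $\operatorname{Re}\tau\ge0$, the second identity then yields
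\[
\max\big(\|\sqrt x\,v\|^2,\;|\tau|\,\|xG\|^2\big)\le C\|h\|\,\|xG\| .
\]
Thus $|\tau|\,\|xG\|+|\tau|^{1/2}\|\sqrt x\,v\|\le C\|h\|$, and the definition of $h$ gives $\|Dv\|\le C\|h\|$. As $m-1\le m/2$, integration in $\eta$ proves \eqref{eq:model}.

Next we pass to variable coefficients. Let $Q$ be a differential operator in $y$ of order $r$, with coefficients depending on $(x,y)$. Then $JQv=QJv-J(x(\pa_xQ)Jv)$, so that
\begin{equation}\label{eq:Q}
\|xJQv\|_s\le C_Q\|xJv\|_{s+r},
\end{equation}
where $C_Q$ is bounded by a multiple of a $C^k$ norm of the coefficients, with $k$ depending on $s$.

Substitute $(\eps^mx,\eps y)$ for $(x,y)$ and multiply $L$ by $\eps^m$. This preserves the form \eqref{eq:L}. As $\eps\downarrow0$, the coefficients of $P$ converge smoothly to those of $P_0$ on $[0,1]\times\{|y|\le2\}$. Cut off the differences in $y$, leaving them unchanged for $|y|\le1$. Fix an integer $s_1$. If $\eps$ is small, then by \eqref{eq:Q} the estimate \eqref{eq:model} holds with $P$ in place of $P_0$, for all integers $s\in[-d-2,s_1]$.

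Let $v=\zeta(x)w$, where $\zeta$ is smooth, equal to $1$ on $[0,\frac12]$ and equal to $0$ near $1$. For $|y|<1$, the function $Pv=-P((1-\zeta)w)$ is smooth and vanishes for $x<\frac12$. We show by induction on $s\le s_1$ that
\[
N_s(\chi v)<\infty\qquad\text{for all }\chi\in C_c^\infty(\{|y|<1\}).
\]
By \eqref{eq:L1} and the embedding $L^1\subset H^{-d}$, we have $\|\chi v\|_{-d}<\infty$. With \eqref{eq:P} and Hardy's inequality this settles $s=-d-2$. Suppose the claim holds for $s$. The commutator is
\[
[P,\chi]=x\sum_ja_j(\pa_j\chi)+xJ[T,\chi].
\]
Its first term is absent if $m=1$, and $[T,\chi]$ has order $m-1$. So $\|P(\chi v)\|_{s+1}<\infty$ by \eqref{eq:Q}. If $\Delta$ is a difference quotient in $y$, then $\|[P,\Delta]\chi v\|_s\le CN_s(\chi v)$, uniformly in the step size. Applying the estimate for $P$ to $\Delta(\chi v)$, we obtain $N_{s+1}(\chi v)<\infty$.

Sobolev embedding in the variable $\log x$ now gives $\|\chi v(x)\|_{H^{s_1}}=O(x^\gamma)$. Since $s_1$ and the point of $U$ were arbitrary, $w\in\cO^\gamma$.

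\textbf{Part 3: The expansion.} Equation \eqref{eq:R} can be written as
\begin{equation}\label{eq:g}
\pa_xg=T_1g-J_\theta T_2g,\qquad J_\theta h(x,y)=\int_0^1h(tx,y)\,t^{\theta(y)-1}\dd t .
\end{equation}
Here $T_1$ and $T_2=x^{-\theta}Tx^\theta$ are differential operators in $y$. Their coefficients are polynomials in $\ell$ over the smooth functions, of degree at most $m-1$ and $m$ respectively. The coefficient of $\ell^m$ in $T_2$ is a function which equals $-\kappa$ at $x=0$.

The operators $T_1,T_2,J_\theta$ preserve $\cO^\rho$ if $\rho>-\inf\theta$. By Part 2, $g\in\cO^\rho$ for $\rho=\gamma-\sup\theta>-\inf\theta$. As long as $\rho\le-1$, integration of \eqref{eq:g} from $x_0$ improves $\rho$ to $\rho+1$. Once $\rho>-1$ we can integrate from $0$, and we find a smooth function $g_0(y)$ with
\[
g=g_0+\cK g,\qquad \cK h=\int_0^x(T_1h-J_\theta T_2h)\,\dd t .
\]
In particular $g\in\cO^0$. Since $\cK$ maps $\cO^n$ into $\cO^{n+1}$,
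\begin{equation}\label{eq:iterate}
g-\sum_{k<n}\cK^kg_0=\cK^ng\in\cO^n .
\end{equation}
Expand the coefficients of $T_1$ and $T_2$ in powers of $x$. Up to a remainder of any prescribed order, $\cK$ maps $a(y)x^k\ell^j$ to a finite sum of terms $\tilde a(y)x^{k'}\ell^{j'}$ with $k'\ge k+1$ and $j'\le j+m$. The term with $(k',j')=(k+1,j+m)$ has the coefficient $a\kappa/((k+1)(\theta+k))$. This proves the first half of \eqref{eq:expansion}, and \eqref{eq:top}. By \eqref{eq:g}, $Dg$ has an expansion of the same type. Integrating it shows that it is the termwise derivative.

\textbf{Part 4: Vanishing of the leading term.} If $g_0=0$ on $U'$, then by \eqref{eq:iterate} $f$ vanishes to infinite order along $\{0\}\times U'$. Let $\psi\in C_c^\infty(U')$ be non-negative and small. Put $v=\psi(y)/x$ and $\varphi=(v-1)_+^M$ with $M\ge3$. As $\varphi$ and its first two derivatives grow only polynomially in $1/x$, a cutoff argument shows that \eqref{eq:weak} holds for $\varphi$.

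Let $\Gamma$ be the quadratic form of the second order part of $L$. For small $x$ we have $\Gamma(\nabla v)\ge\frac12x(\pa_xv)^2=v^2/(2x)$. On $\{v>1\}$ we also have $|Lv|\le Cv/x$. For large $M$ it follows that
\[
L\varphi=M(v-1)^{M-2}\big[(M-1)\Gamma(\nabla v)+(v-1)Lv\big]>0\qquad\text{on }\{v>1\}.
\]
Since $f\ge0$, we conclude that $f=0$ on $\{x<\psi(y)\}$.
\end{proof}

\section{Bessel functions and algebraic independence}\label{sec:independence}

The terms \eqref{eq:top} form a Bessel series in the variable $s=x\ell^m$. It is known from parametrized Galois theory that Bessel functions are differentially transcendental in their order, see for example \cite{HMO17}. We need this at a fixed numerical value of the order, and we include a proof. It uses standard Picard-Vessiot theory \cite{PS03} and Kolchin's theorem \cite{K68}: Bessel's equation of order $\nu\notin\frac12+\Z$ has the Galois group $\mathrm{SL}_2(\C)$ over the rational functions.

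Let $\Lambda=\C[\eps]/(\eps^{n+1})$ with $n\ge1$. A $\Lambda$-valued function has $n+1$ complex \emph{components}.

\begin{lemma}\label{lemma:bessel}
Let $\varkappa\in\Lambda$ be a unit, and let $\vartheta=\theta+\theta_1\eps+\dots\in\Lambda$ with $2\theta\notin\Z$ and $\theta_1\ne0$. Put
\[
F(s)=\sum_{k\ge0}\frac{\varkappa^ks^k}{k!\,(\vartheta)_k}.
\]
The $2(n+1)$ components of $F$ and $sF'$ are algebraically independent over $\C(s)$.
\end{lemma}

\begin{proof}
The equation $sF''+\vartheta F'=\varkappa F$ is solved by $F$ and by $\tilde F=s^{1-\vartheta}\sum_k\varkappa^ks^k/(k!\,(2-\vartheta)_k)$. The matrix
\[
Y=\begin{pmatrix}F&\tilde F\\ sF'&s\tilde F'\end{pmatrix}
\]
has the invertible determinant $(1-\vartheta)s^{1-\vartheta}$. As a $\C$-linear map of $\Lambda^2$, it is a fundamental matrix of a linear system over $\C(s)$. So its components generate a Picard-Vessiot field. The Galois group $G$ acts by $Y\mapsto YB$ with $B\in\mathrm{GL}_2(\Lambda)$. Let $\mathfrak g\subset\mathfrak{gl}_2(\Lambda)$ be its Lie algebra.

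Reduction modulo $\eps$ maps $G$ onto the Galois group of the reduced equation. Let $\kappa$ be the constant term of $\varkappa$, and put $t^2=-4\kappa s$. Over $\C(t,t^\theta)$, the reduced equation is equivalent to Bessel's equation of order $\theta-1$. By Kolchin's theorem, the Galois group over this field is a normal subgroup of $\mathrm{SL}_2(\C)$ with abelian quotient, so it is $\mathrm{SL}_2(\C)$. Hence the reduction of $\mathfrak g$ contains $\mathfrak{sl}_2(\C)$.

The monodromy $\operatorname{diag}(1,e^{-2\pi i\vartheta})$ belongs to $G$, and so does its unipotent part. Therefore $(\vartheta-\theta)E\in\mathfrak g$, where $E=\operatorname{diag}(0,1)$. For $0\le k\le n$, let $\mathfrak h_k$ be the space of all $B\in\mathfrak{sl}_2(\C)$ such that some element of $\mathfrak g\cap\mathfrak{sl}_2(\Lambda)$ is congruent to $\eps^kB$ modulo $\eps^{k+1}$. Then $[\mathfrak h_j,\mathfrak h_k]\subset\mathfrak h_{j+k}$ for $j+k\le n$. Taking commutators in $\mathfrak g$, we see that $\mathfrak h_0=\mathfrak{sl}_2(\C)$ and $\mathfrak h_1\supset[\mathfrak{sl}_2(\C),E]\ne0$. As $\mathfrak{sl}_2(\C)$ is simple, $\mathfrak h_1=\mathfrak{sl}_2(\C)$, and by induction $\mathfrak h_k=\mathfrak{sl}_2(\C)$ for all $k$. Thus $G$ contains the connected group $\mathrm{SL}_2(\Lambda)$.

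Suppose that a polynomial $Q$ satisfies $Q(s,Ye_1)=0$, where $e_1=(1,0)^T$. Then $Q(s,YBe_1)=0$ for all $B\in\mathrm{SL}_2(\Lambda)$. The vectors $Be_1$ are dense in $\Lambda^2$ and $Y(s)$ is invertible. So $Q=0$.
\end{proof}

\begin{prop}\label{prop:independence}
In the setting of Proposition \ref{prop:expansion}, fix $y\in U$ and a direction $e\in\R^{d-1}$ with
\begin{equation}\label{eq:good}
g_0(y)\ne0,\qquad\pa_e\theta(y)\ne0,\qquad2\theta(y)\notin\Z .
\end{equation}
Then no non-zero polynomial in $x$ and the functions $\pa_e^kf(x,y)$, $\pa_x\pa_e^kf(x,y)$, $k\ge0$, vanishes for all small $x>0$.
\end{prop}

\begin{proof}
Suppose there is such a relation, involving only $k\le n$. For a smooth function $h$, let $[h]\in\Lambda$ be the Taylor polynomial of $\eps\mapsto h(y+\eps e)$. With $w=xf$ we have
\[
[w]=e^{[\theta]\ell}[g],\qquad[Dw]=e^{[\theta]\ell}\big([Dg]+[\theta][g]\big).
\]
This is an invertible linear substitution over the ring of finite linear combinations of monomials $x^\rho\ell^j$, where $\rho\in\R$ and $j\ge0$. So there is a non-zero polynomial $Q$ over this ring with $Q([g],[Dg])=0$ for small $x$. Asymptotic expansions in these monomials are unique. Hence the relation also holds for the formal series given by \eqref{eq:expansion}.

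Give $x^\rho\ell^j$ the weight $\rho-j/m$, and put $\sigma=x^{1/m}\ell$ and $s=\sigma^m$. All terms in the series of $[g]$ and $[Dg]$ have non-negative weight. By \eqref{eq:top} and the identity $D(x^k\ell^j)=kx^k\ell^j+jx^k\ell^{j-1}$, their parts of weight zero are
\[
[g_0]F(s)\qquad\text{and}\qquad[g_0]\,sF'(s).
\]
Here $F$ is as in Lemma \ref{lemma:bessel}, with $\vartheta=[\theta]$ and $\varkappa=[\kappa]$. By \eqref{eq:good} and (E) or (P), both $[g_0]$ and $[\kappa]$ are units.

Let $\rho_0$ be the least weight occurring in the coefficients of $Q$. The part of $Q$ of this weight is $x^{\rho_0}Q_0$, where $Q_0\ne0$ has coefficients in $\C[\sigma]$. Taking the part of weight $\rho_0$ in the relation, we get $Q_0([g_0]F,[g_0]sF')=0$. Since $\sigma$ is algebraic over $\C(s)$, this contradicts Lemma \ref{lemma:bessel}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:density} (i)]
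Suppose that a polynomial $Q\ne0$ gives a relation on an open rectangle $(x_0,\delta)\times U\subset O$. In the seed bank case, shrink the rectangle so that $b_Y$ has no zero on it. Exchanging the names of the alleles if necessary, we may assume that $b_Y<0$ there. As $b_Y$ increases in $x$, it is then negative on $[0,\delta)\times U$. In both models, Lemma \ref{lemma:density} now shows that the relation extends to $(0,\delta)\times U$.

Put $a=\alpha^2(1-x)/2$. Then $L=A/a$ has the form \eqref{eq:L}, with
\begin{equation}\label{eq:theta}
\theta(y)=2(u_2+cy)/\alpha^2,
\end{equation}
and $af$ satisfies \eqref{eq:weak}. We are in case (E) if $\alpha'>0$ and in case (P) if $\alpha'=0$. The leading coefficient $g_0$ of $af$ does not vanish identically on $U$. Otherwise $f$ would vanish near the boundary, and hence on the rectangle, by analyticity in $x$. So we can choose $y\in U$ such that \eqref{eq:good} holds and $Q$ remains non-zero when this value of $y$ is inserted. A relation for $f$ is equivalent to one for $af$, so this contradicts Proposition \ref{prop:independence}.
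\end{proof}

\section{Moments and the Laplace transform}\label{sec:moments}

We first recall a standard fact. A distribution on $\R^d$ is \emph{holonomic} if the span of its images under the operators $z^{\mathbf j}\pa^{\mathbf k}$, $|\mathbf j|+|\mathbf k|\le n$, has dimension $O(n^d)$. An entire function is D-finite if and only if it is holonomic \cite{T92}. The Laplace transform is injective and exchanges multiplication and differentiation. Hence
\begin{equation}\label{eq:holonomic}
\Phi\text{ is D-finite}\iff\mu\text{ is holonomic}\ \Longrightarrow\ f\text{ is D-finite}.
\end{equation}
The last implication holds because, for each $i$, the number of operators $z^{\mathbf j}\pa_i^k$ with $|\mathbf j|+k\le n$ grows like $n^{d+1}$. Together with Theorem \ref{thm:density} (i), this proves the first sentence of Theorem \ref{thm:laplace}.

To exclude non-linear equations, we study the poles of the moments as functions of the parameters. Growing denominators are a familiar sign of non-solvability for lattice models \cite{GE96}. Part 3 below is a classical argument of Hurwitz \cite{H89}.

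\begin{prop}\label{prop:moments}
In Definition \ref{defn:two}, let $u_1,u_2,u_1',u_2',c,c'$ be algebraically independent over $\Bbbk=\Q(\alpha^2,(\alpha')^2)$. Then $\Phi(\cdot,0)$ satisfies no algebraic differential equation, and $\Phi$ is not differentially algebraic.
\end{prop}

\begin{proof}
Put $\lambda=u_1+u_2+c$ and $\lambda'=u_1'+u_2'+c'$. We may treat $\mathbf u=(\lambda,\lambda',u_2,u_2',c,c')$ as indeterminates over $\Bbbk$. The moments $M_{n,m}=\int x^ny^m\dd\mu$ satisfy $M_{0,0}=1$ and, as in \cite[Section 2]{BBGW19},
\begin{equation}\label{eq:recursion}
D_{n,m}M_{n,m}-cnM_{n-1,m+1}-c'mM_{n+1,m-1}=a_nM_{n-1,m}+a'_mM_{n,m-1},
\end{equation}
where
\begin{gather*}
a_n=\alpha^2\tbinom n2+nu_2,\qquad a_m'=(\alpha')^2\tbinom m2+mu_2',\\
D_{n,m}=\alpha^2\tbinom n2+(\alpha')^2\tbinom m2+n\lambda+m\lambda' .
\end{gather*}
For $n+m=N\ge1$, the left-hand side of \eqref{eq:recursion} defines a tridiagonal matrix $B_N$ of size $N+1$. Let $\Delta_N\in\Bbbk[\mathbf u]$ be its determinant. Then $M_{N,0}\in\Bbbk(\mathbf u)$, and its denominator divides $\Delta_1\cdots\Delta_N$.

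\textbf{Part 1: $\Delta_N$ is irreducible of degree $N+1$.} Write $d_n=D_{n,N-n}$. At $c=0$ we have $\Delta_N=d_0\cdots d_N$, which has the largest possible degree $N+1$. Suppose that $\Delta_N=Q_1Q_2$ with non-constant factors. At $c=0$ both factors keep their degrees, so they split $d_0,\dots,d_N$ into two non-empty groups. Some neighbours $d_n$ and $d_{n+1}$ belong to different groups.

Choose $c=0$, $c'=1$, and $\lambda,\lambda'$ such that $d_n=d_{n+1}=0$. Both $Q_1$ and $Q_2$ vanish at this point, so $\pa_c\Delta_N=0$ there. But $j\mapsto d_j$ is a strictly convex quadratic function and has no further zero. Expanding the determinant at this point gives
\[
\pa_c\Delta_N=-(n+1)(N-n)\prod_{j\ne n,n+1}d_j\ne0,
\]
a contradiction.

\textbf{Part 2: For infinitely many $N$, $\Delta_N$ divides the denominator of $M_{N,0}$.} Let $\mathbf u_0=(2,2,2,2,1,1)$ and $t>0$. Since \eqref{eq:recursion} is homogeneous in the parameters, evaluating at $\mathbf u=-\mathbf u_0/t$ amounts to taking $\mathbf u=\mathbf u_0$ and multiplying $\alpha^2$ and $(\alpha')^2$ by $-t$. Call the resulting matrices $B_N(t)$.

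These matrices are irreducible, with non-positive off-diagonal entries. By the Perron-Frobenius theorem, the eigenvalue of $B_N(t)$ with least real part is real and simple, has positive left and right eigenvectors, and is strictly smaller than each diagonal entry. It equals $N$ at $t=0$. Let $t_N\in(0,\infty]$ be its first zero. For $t<t_N$, the inverse $B_N(t)^{-1}$ has positive entries. If $t_N<\infty$, they all tend to infinity as $t\uparrow t_N$. Positivity of the first and last diagonal entries shows that, for $N\ge2$,
\[
t_N\max\big(\alpha^2,(\alpha')^2\big)(N-1)<4 .
\]
In particular $t_N\to0$. It also follows that the modified coefficients $a_n$ and $a_n'$ are positive for $1\le n\le N$ and $t\le t_N$.

There are thus infinitely many $N$ such that $t_N<t_n$ for all $n<N$. For such $N$, none of $\Delta_1,\dots,\Delta_{N-1}$ vanishes at $t=t_N$, and all $M_{n,m}$ with $n+m<N$ are finite and positive there. Hence $M_{N,0}\to\infty$ as $t\uparrow t_N$. So the denominator of $M_{N,0}$ does not divide $\Delta_1\cdots\Delta_{N-1}$, and by Part 1 it is divisible by $\Delta_N$.

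\textbf{Part 3: Conclusion.} Suppose that $\phi(p)=\Phi(p,0)=\sum_n\phi_np^n$, where $\phi_n=M_{n,0}/n!$, satisfies $Q(p,\phi,\dots,\phi^{(r)})=0$ for a polynomial $Q\ne0$. This is a linear system over $\Bbbk(\mathbf u)$ for the coefficients of $Q$, so we may take them in $\Bbbk[\mathbf u]$. Let $Q_j(p)$ be the derivative of $Q$ with respect to $\phi^{(j)}$, evaluated at $\phi$. If $Q$ has minimal degree, not all $Q_j$ vanish. Put $\nu=\min_j(\operatorname{ord}Q_j-j)$.

Let $\psi_n=\sum_{k\ge n}\phi_kp^k$. Evaluating $Q$ at the polynomial $\phi-\psi_n$ gives
\[
-\sum_jQ_j\psi_n^{(j)}+O(p^{2(n-r)}).
\]
For large $n$, the coefficient of $p^{n+\nu}$ in this expression is $h(n)\phi_n$, where $h$ is a fixed non-zero polynomial over $\Bbbk(\mathbf u)$. Therefore $h(n)\phi_n\in\Bbbk[\mathbf u,\phi_0,\dots,\phi_{n-1}]$. By induction, every irreducible factor of the denominator of any $\phi_N$ divides either one fixed polynomial or the numerator of some $h(n)\neq 0$. The degrees of these factors are thus bounded, contrary to Parts 1 and 2.

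If $\Phi$ were differentially algebraic, there would be a non-trivial relation $Q(p,q,\Phi,\dots,\pa_p^r\Phi)=0$, valid everywhere since $\Phi$ is entire. Dividing $Q$ by the largest possible power of $q$ and setting $q=0$, we would obtain an equation for $\phi$.
\end{proof}

\section{From differential equations to formulas}\label{sec:formulas}

A function with a closed form need not be differentially algebraic, as $\Gamma(x)$ shows. We now prove that this extra freedom is of no use for solutions of our equations.

Let $K=K_r$ be the last field of a chain as in Definition \ref{defn:formula}, and let $\cD=K[\pa_1,\dots,\pa_d]$ be the ring of differential operators over $K$. The space $\Omega$ of K\"ahler differentials of $K$ over $K_0$ is a left $\cD$-module, with $\pa_i(a\,\dd v)=(\pa_ia)\,\dd v+a\,\dd(\pa_iv)$, see \cite{J69}. For a field $E$ between $K_0$ and $K$, the dimension of the $K$-span $K\dd E$ is the transcendence degree of $E$ over $K_0$. In particular,
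\[
v\in K\text{ is differentially algebraic}\iff\dim_K\cD\,\dd v<\infty .
\]
The submodules $\Omega_j=K\dd K_j$ satisfy $\Omega_0=0$, $\Omega_{j+1}=\Omega_j+\cD\,\dd w_j$ and $\Omega_r=\Omega$. If $Bv=0$ for a linear operator $B$ with coefficients in $K_0$, then $\cD\,\dd v$ is a quotient of $\cD/\cD B$.

\begin{prop}\label{prop:closed}
Let $B$ be an elliptic operator with rational coefficients. Every solution of $Bv=0$ which has a closed form is differentially algebraic.
\end{prop}

\begin{proof}
A finitely generated $\cD$-module has a characteristic variety, which is a cone in $\bar K^d$, where $\bar K$ is an algebraic closure of $K$. For any submodule, it is the union of the varieties of the submodule and of the quotient. It is contained in $\{0\}$ exactly if the module has finite dimension over $K$. See \cite{B79} for these facts.

If $w_j$ is differentially algebraic over $K_j$, then $\Omega_{j+1}/\Omega_j$ has finite dimension. Otherwise $w_j=\varphi(v_j)$ with $v_j\in K_j$ real and non-constant. Then the operators $(\pa_iv_j)\pa_k-(\pa_kv_j)\pa_i$ annihilate $w_j$, so they map $\dd w_j$ into $\Omega_j$. Hence the variety of $\Omega_{j+1}/\Omega_j$ lies in the line $\bar K\nabla v_j$.

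The non-zero points of the variety of $\cD\,\dd v\subset\Omega$ therefore lie on these lines. They are also zeros of the principal symbol of $B$. By ellipticity, this symbol does not vanish at the real vector $\nabla v_j$. So there are no such points.
\end{proof}

We return to Definition \ref{defn:two}. Integrating $Ae^{px+qy}$ against $\mu$ gives $\hat A\Phi=0$, where, with $\lambda,\lambda'$ as in Section \ref{sec:moments},
\[
\hat A=\frac{\alpha^2}{2}p^2(\pa_p^2-\pa_p)+\frac{(\alpha')^2}{2}q^2(\pa_q^2-\pa_q)+(\lambda p-c'q)\pa_p+(\lambda'q-cp)\pa_q-u_2p-u_2'q .
\]
The next proof uses the classical cascade method of Laplace. The idea of studying such equations through modules that are simple up to finite-dimensional pieces appears in \cite{T08,CS11}.

\begin{prop}\label{prop:explicit}
For the seed bank or the two-island diffusion, let $B=A^*$ or $B=\hat A$. Every explicit solution of $Bv=0$ is differentially algebraic.
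\end{prop}

\begin{proof}
If $B=A^*$, extend the chain so that $K$ contains $\sqrt{x(1-x)}$ and $\sqrt{y(1-y)}$. Put $M=\cD/\cD B$. We will prove two properties.
\begin{itemize}
\item[(a)] For every non-zero vector field $Z$ over $K$, the module $M$ is torsion free over the subring $K[Z]\subset\cD$.
\item[(b)] Every non-zero submodule of $M$ has finite codimension over $K$.
\end{itemize}

\textbf{Part 1: (a) and (b) imply the claim.} Suppose that the solution $v\in K$ is not differentially algebraic. By (b), $\cD\,\dd v\cong M$. Let $j$ be minimal such that $\cD\,\dd v\cap\Omega_{j+1}$ contains some $\omega\ne0$. Let $Z$ be the vector field in the equation for $w_j$, and let $Z'$ be a coordinate derivation not proportional to $Z$. Then $Z$ and $Z'$ form a basis of the vector fields over $K_j$.

The field $E_0=K_j(w_j,Zw_j,Z^2w_j,\dots)$ is stable under $Z$ and has finite transcendence degree over $K_j$. Both properties pass from $E_k$ to $E_{k+1}=E_k(Z'E_k)$. Indeed, $[Z,Z']\in K_jZ+K_jZ'$, and $E_{k+1}$ is generated over $E_k$ by the $Z'$-derivatives of a transcendence basis. The union of the $E_k$ is $K_{j+1}$, so $\omega\in K\dd E_k$ for some $k$.

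For $a\in E_k$ we have $Z\,\dd a-\dd(Za)\in\Omega_j$. Thus $K\dd E_k$ is stable under $Z$, and it has finite dimension modulo $\Omega_j$. So there is a non-zero $Q\in K[Z]$ with $Q\omega\in\Omega_j\cap\cD\,\dd v=0$. This contradicts (a).

\textbf{Part 2: The case $\alpha'=0$.} Filter $\cD$ by giving the first coordinate derivation weight $1$ and the second weight $2$. The symbol of $B$ is $k_1\xi^2+k_2\eta$ with non-zero $k_1,k_2\in K$. Hence
\[
\operatorname{gr}M=K[\xi,\eta]/(k_1\xi^2+k_2\eta)\cong K[\xi].
\]
The symbol of a non-zero element of $K[Z]$ is a monomial, so it acts injectively on this domain. This gives (a). Every non-zero ideal of $K[\xi]$ has finite codimension, which gives (b).

\textbf{Part 3: The case $\alpha'>0$.} Define commuting vector fields by
\begin{align*}
Z_1&=\alpha\sqrt{x(1-x)/2}\;\pa_x,&Z_2&=\alpha'\sqrt{y(1-y)/2}\;\pa_y&&\text{if }B=A^*,\\
Z_1&=(\alpha/\sqrt2)\,p\,\pa_p,&Z_2&=(\alpha'/\sqrt2)\,q\,\pa_q&&\text{if }B=\hat A .
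\end{align*}
With $V=Z_1+iZ_2$ and $W=Z_1-iZ_2$ we can write
\[
B=Z_1^2+Z_2^2+l_1Z_1+l_2Z_2+l_0=(V+e')(W+e_0)-h_0,
\]
where $e_0=(l_1-il_2)/2$, $e'=(l_1+il_2)/2$ and $h_0=Ve_0+e_0e'-l_0$. The Laplace invariants $h_n$ are defined recursively by
\[
e_n=e_{n-1}-\frac{Wh_{n-1}}{h_{n-1}},\qquad h_n=h_{n-1}+Ve_n-We' .
\]
We check that none of them vanishes identically.

For $B=A^*$, put $\rho=(2\sqrt2/\alpha)\arcsin\sqrt x$, so that $Z_1=\pa_\rho$, and expand in Laurent series at $\rho=0$. With $a=\alpha^2x(1-x)/2$ and $\theta$ as in \eqref{eq:theta},
\[
l_1=\frac{\frac32\pa_xa-b_X}{\sqrt a}=\frac{2\nu}{\rho}+O(1),\qquad\nu=\tfrac32-\theta(y),
\]
while $l_2$ and $l_0$ are $O(1)$. By induction,
\[
e_n=\frac{\nu+2n}{\rho}+O(1),\qquad h_n=\frac{(\nu+n)(\nu-n-1)}{\rho^2}+O(\rho^{-1}).
\]
Since $\nu$ is not constant, $h_n\ne0$.

For $B=\hat A$, expand at $p=\infty$. Here $l_1=-\alpha p/\sqrt2+O(1)$, $l_2=-\sqrt2cp/(\alpha'q)+O(1)$ and $l_0=O(p)$. The fields $V$ and $W$ do not raise the degree in $p$. By induction, $e_n=O(p)$ and
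\[
h_n=\Big(\frac{\alpha^2}{8}+\frac{c^2}{2(\alpha')^2q^2}\Big)p^2+O(p)\ne0 .
\]

Let $\omega_0\in M$ be the class of $1$, and put $\omega_{n+1}=(W+e_n)\omega_n$. Using $[V+e',W+e_n]=Ve_n-We'$, we obtain inductively
\begin{equation}\label{eq:cascade}
(V+e')\omega_{n+1}=h_n\omega_n .
\end{equation}
The elements $V^k\omega_0$, $k\ge0$, and $W^n\omega_0$, $n\ge1$, form a $K$-basis of $M$. We may replace $W^n\omega_0$ by $\omega_n$ in this basis. By \eqref{eq:cascade}, the sequence $(V^k\omega_n)_{k\ge0}$ is triangular with non-zero diagonal with respect to
\[
\omega_n,\ \omega_{n-1},\ \dots,\ \omega_0,\ V\omega_0,\ V^2\omega_0,\ \dots
\]
So $M$ is the increasing union of the $K[V]$-modules $K[V]\omega_n$, which are free of rank one. In particular $M$ is torsion free over $K[V]$. The same reasoning applies to $W$, whose invariants are the complex conjugates of the $h_n$. This proves (a) if $Z$ is a $K$-multiple of $V$ or $W$. For any other $Z$, the symbol of $Z$ is coprime to the principal symbol of $B$. It then acts injectively on $\operatorname{gr}M$ for the order filtration, and (a) follows again.

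Finally, a non-zero submodule $M'$ contains some $Q\omega_n$ with $0\ne Q\in K[V]$. So $K[V]\omega_0\subset K[V]\omega_n$ has a finite-dimensional image in $M/M'$. The same holds for $K[W]\omega_0$, and these two spaces span $M$. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:density} (ii) and Theorem \ref{thm:laplace}]
If $f$ were explicit on $O$, it would be differentially algebraic by Proposition \ref{prop:explicit}, contrary to Theorem \ref{thm:density} (i). The remaining assertions of Theorem \ref{thm:laplace} follow in the same way from Propositions \ref{prop:moments} and \ref{prop:explicit}.
\end{proof}

\section{Classification of the solvable models}\label{sec:classification}

\begin{proof}[Proof of Theorem \ref{thm:classification}]
If (iv) holds, it is classical that the diffusion is reversible with density \eqref{eq:wright}, which is a closed form. A product of powers of polynomials, restricted to a region bounded by their zero sets, is a holonomic distribution \cite{B72}. Multiplication by the exponential of a polynomial preserves this property. So (ii) follows from \eqref{eq:holonomic}. Note that omitting one type on each island changes $\Phi$ only by an exponential factor and a linear substitution.

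Conversely, each of (i), (ii) and (iii) implies that $f$ is differentially algebraic. For (i) this is Proposition \ref{prop:closed}, and for (ii) it is \eqref{eq:holonomic}. For (iii), write $A=\sum a_{jk}\pa_j\pa_k+\sum b_j\pa_j$ in coordinates. Symmetry of $A$ on test functions gives $\sum_k\pa_k(a_{jk}f)=b_jf$, so each derivative of $f$ is a rational multiple of $f$. Since $f$ is analytic, algebraic relations between its derivatives extend from any open set to the whole interior.

We claim that each $b_{ik}$ is then constant on the face $\{z_{ik}=0\}$. Suppose that one of them is not. In particular $d\ge2$. Choose coordinates $(x,y)$ with $x=z_{ik}$, and put $a=\alpha_i^2(1-x)/2$. On the face, $\theta=2b_{ik}/\alpha_i^2$ is a non-constant, non-negative polynomial. Take a small ball $U$ in the interior of the face and a direction $e$ such that $\theta>0$ and $\pa_e\theta\ne0$ on $U$. Then $L=A/a$ has the form \eqref{eq:L} and satisfies (E), and $af$ satisfies \eqref{eq:weak}.

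As $af$ is differentially algebraic, there is a polynomial $Q\ne0$ with
\[
Q\big(x,y,af,\pa_e(af),\dots,\pa_e^n(af)\big)=0 .
\]
The analytic function $f$ does not vanish on any open set. By Proposition \ref{prop:expansion}, $g_0\ne0$ on a non-empty open subset of $U$. In this subset we can choose $y$ such that $2\theta(y)\notin\Z$ and $Q$ remains non-zero when this value of $y$ is inserted. This contradicts Proposition \ref{prop:independence} and proves the claim.

On the face $\{z_{ik}=0\}$ we have
\[
b_{ik}=\sum_{l\ne k}z_{il}u^i_{lk}+\sum_{j\ne i}c_{ij}z_{jk}+r_i\bar z_{ik}.
\]
Varying the frequencies on island $j$ shows that $c_{ij}=0$. In a two-locus model, write $k=(k_1,k_2)$ and choose $l_1\ne k_1$ and $l_2\ne k_2$. Give the types $(k_1,l_2)$ and $(l_1,k_2)$ the frequencies $t$ and $1-t$ on island $i$. Then $b_{ik}$ is the sum of $r_it(1-t)$ and an affine function of $t$, so $r_i=0$. Finally, evaluation at the vertices $z_{il}=1$ shows that $u^i_{lk}$ does not depend on $l\ne k$. This is (iv).
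\end{proof}

\end{document}
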